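\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defi}[teor]{Definition}
\newtheorem{exem}[teor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Ht}{\mathcal{H}_{\mathbf{t}}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}

\title{Module hearts, two-term silting complexes\\ and finitely generated flat modules}
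\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Let $\bt$ be a torsion pair in $R\Mod$ and let $\Ht$ be the heart of its Happel-Reiten-Smal\o\ t-structure. For an arbitrary ring, we prove that $\Ht$ is a module category exactly when $\bt$ comes from a variant of the Hoshino-Kato-Miyachi construction, in which a semigroup of endomorphisms replaces the identity map. If all finitely generated flat right $R$-modules are projective, the semigroup can be removed: $\Ht$ is then a module category if, and only if, $\bt$ is given by a two-term silting complex of finitely generated projective modules. This covers all left noetherian, right noetherian and semiperfect rings. The hypothesis is optimal, in the sense that it holds if, and only if, the conclusion holds over all subrings of the matrix rings of $R$. We also classify the hereditary torsion pairs with a module heart over every semiperfect ring.}
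\end{abstract}

{\bf Mathematics Subject Classification: 16D40, 16E35, 16S90, 18G80}

\section{Introduction}

Every t-structure in the sense of Beilinson, Bernstein and Deligne \cite{BBD} has an abelian heart. Happel, Reiten and Smal\o\ \cite{HRS} showed how a torsion pair $\bt=(\T,\F)$ in $R\Mod$ produces a t-structure in $\D(R)$, and one wants to know when its heart $\Ht$ is again a module category. The basic examples are due to Hoshino, Kato and Miyachi \cite{HKM}. A morphism $d:Q\to P$ of finitely generated projective modules defines the classes
$$\X(d)=\{M:\Hom_R(d,M)\text{ is onto}\},\qquad \Y(d)=\{M:\Hom_R(d,M)\text{ is injective}\}.$$
When these form a torsion pair, it is called an \emph{HKM torsion pair}, and its heart is a module category. In present-day language, $d$ is then a compact two-term silting complex (see \cite{AMV}).

After the work on faithful torsion pairs in \cite{CGM} and \cite{CMT}, Mantese and Tonolo \cite{MT} proved the converse in two cases: when $\bt$ is faithful, and when $R$ is semiperfect and satisfies the additional condition of being poised. Parra and Saor\'in \cite[Theorem 3.4]{PS} treated the general case. They proved that $\Ht$ is a module category if, and only if, there is a complex $X\hookrightarrow Q\to P$ satisfying five conditions relative to $\bt$. They also found a pair with a module heart which is not HKM, over the endomorphism ring of an infinite dimensional vector space \cite[Proposition 5.7]{PS}. Later, Nicol\'as, Saor\'in and Zvonareva \cite{NSZ} identified the t-structures of compact silting objects as the nondegenerate, smashing and co-smashing ones whose heart is a module category. For torsion pairs, this gives the converse provided that $\T$ is assumed to be closed under products.

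Our aim is to describe the difference between the two notions, and to find the ring-theoretic condition that makes it disappear without any assumption on $\bt$. Following \cite{PR}, call $R$ a \emph{right S-ring} when all its finitely generated flat right modules are projective. Our main results are these.

\begin{enumerate}
\item (Theorem \ref{teor.general}) Over any ring, $\Ht$ is a module category if, and only if, $\bt$ is the pair associated to an \emph{HKM system} $(d,\Sigma)$. Here $\Sigma$ is a semigroup of endomorphisms of $Q$, and $\Sigma=\{1_Q\}$ is the case of \cite{HKM}. The axioms of an HKM system do not refer to $\bt$.

\item (Theorem \ref{teor.obstruction}) If $\Ht$ is a module category and $\bt$ is not HKM, then there is a finitely generated flat right module $L$ which is not projective, although $L/Lt(R)$ is projective over $R/t(R)$.

\item (Theorem \ref{teor.S}) Over a right S-ring, $\Ht$ is a module category if, and only if, $\bt$ is HKM. It is even enough that $\Ht$ have a set of compact projective generators. This applies to all left noetherian, right noetherian and semiperfect rings, and to their subrings.

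\item (Theorem \ref{teor.optimal}) Conversely, if module hearts come only from HKM pairs over every subring of every $M_n(R)$, then $R$ is a right S-ring.

\item (Corollary \ref{cor.semiperfect}) Over a semiperfect ring, a hereditary torsion pair has a module heart if, and only if, $\T=\{M:eM=0\}$ for an idempotent $e$ such that $ReR$ is finitely generated on the left. The local, perfect and artinian cases are in \cite[Corollary 7.5]{PS}.
\end{enumerate}

Thus the right S-rings form the largest class of rings, closed under subrings and matrix rings, over which the two notions agree. For a single ring the S-condition is not necessary (see corollary \ref{cor.finite}), and we do not give a ring-by-ring characterization.

Section 2 fixes the notation. Section 3 contains the criterion for arbitrary rings, section 4 its connection with flat modules, and section 5 the hereditary case. The examples of section 6 show that result 3 extends neither to semilocal or PI rings nor to longer t-structures, and that the lifting hypothesis of \cite[Theorem 7.1]{PS} cannot be dropped.

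\section{Terminology and preliminaries}

Rings have a unit, which their subrings share. Modules are left modules unless the contrary is said, and maps are composed from right to left. We write $\Gen(V)$ for the class of quotients of coproducts of copies of $V$, and $\tr_V(M)$ for the trace of $V$ in $M$. We put $(?)^*=\Hom_R(?,R)$.

Let $\bt=(\T,\F)$ be a torsion pair in $R\Mod$, with torsion radical $t$. It is \emph{faithful} if $t(R)=0$ and \emph{hereditary} if $\T$ is closed under submodules. Its heart $\Ht\subseteq\D(R)$ consists of the complexes $M$ with $H^0(M)\in\T$, $H^{-1}(M)\in\F$ and no other homology. The short exact sequences of $\Ht$ are the triangles with all terms in $\Ht$, and $\Ext^1_{\Ht}(M,N)=\Hom_{\D(R)}(M,N[1])$. Coproducts in $\Ht$ are those of $\D(R)$, and each object lies in a natural exact sequence
\begin{equation}\label{eq.can}
0\to H^{-1}(M)[1]\to M\to H^0(M)[0]\to 0.
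\end{equation}
By the Gabriel-Mitchell theorem, $\Ht$ is a \emph{module category}, i.e.\ is equivalent to $S\Mod$ for a ring $S$, if, and only if, it has a compact projective generator. Here $G$ is \emph{compact} if $\Hom_{\Ht}(G,?)$ preserves coproducts. By (\ref{eq.can}), a set of projective objects generates $\Ht$ exactly when each nonzero object of $\T[0]\cup\F[1]$ receives a nonzero morphism from one of them.

We will use Villamayor's criterion \cite[Theorem 4.23]{L}: if $N$ is a submodule of a projective module $E$ and $E/N$ is flat, then each finite subset of $N$ is fixed pointwise by some homomorphism $E\to N$. The next facts are known (see \cite{J}, \cite{PR}); we recall the arguments.

\begin{lemma}\label{lem.Srings}
The class of right S-rings is closed under subrings and matrix rings. It contains the semiperfect, the right noetherian and the left noetherian rings.
\end{lemma}
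\begin{proof}
The property is Morita invariant. Let $S$ be a subring of a right S-ring $R$ and let $S^n/N$ be a flat right $S$-module. Then $R^n/NR$ is projective, so $NR$ is generated by finitely many elements of $N$. A matrix $u:S^n\to N$ which fixes these elements fixes $NR$, and hence $N$. So $N$ is a direct summand of $S^n$.

A finitely generated flat module is projective if it is finitely presented, and also if it has a projective cover \cite{B}. This settles the right noetherian and the semiperfect cases. If $R$ is left noetherian, its prime radical $\mathbf n$ is nilpotent, and $R/\mathbf n$ is a subring of a semisimple ring by Goldie's theorem. So $L/L\mathbf n$ is projective over $R/\mathbf n$ for each finitely generated flat right module $L$. Lifting idempotents modulo $\mathbf n$ gives a projective cover of $L$.
\end{proof}

\section{Which torsion pairs have a module heart?}

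Let $G\in\Ht$ and let $P\to H^0(G)$ be any epimorphism with $P$ projective. Represent $G$ by a complex $M^{-1}\to M^0$, lift the epimorphism to $P\to M^0$ and take the pullback. This shows that $G$ is isomorphic to a complex $\partial:C\to P$ concentrated in degrees $-1,0$. Assertions 1 and 2 below, and assertion 3 for a generator, are essentially contained in \cite[Section 3]{PS}.

\begin{lemma}\label{lem.projective}
Let $G=(\partial:C\to P)$ be an object of $\Ht$, with $P$ projective, and put $V=H^0(G)$. The following assertions hold:
\begin{enumerate}
\item For a module $M$ and $i=0,1,2$, the group $\Hom_{\D(R)}(G,M[i])$ is naturally isomorphic to $\Hom_R(V,M)$, $\Coker\Hom_R(\partial,M)$ and $\Ext^1_R(C,M)$, respectively.
\item $G$ is projective in $\Ht$ if, and only if:
\begin{enumerate}
\item[(P1)] every map $C\to T$ with $T\in\T$ factors through $\partial$;
\item[(P2)] $\Ext^1_R(C,F)=0$ for all $F\in\F$.
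\end{enumerate}
\item A projective object of $\Ht$ is compact if, and only if, it is isomorphic to such a complex with $C$ and $P$ finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion 1 comes from the triangle $C\to P\to G\to C[1]$. By (\ref{eq.can}), $G$ is projective exactly when $\Hom_{\D(R)}(G,?)$ vanishes on $\T[1]$ and $\F[2]$, which gives assertion 2.

Let $G$ be projective. If $C$ and $P$ are finitely generated, assertion 1 shows that the exact functor $\Hom_{\Ht}(G,?)$ preserves coproducts of objects of $\T[0]$ and of $\F[1]$. By (\ref{eq.can}) it preserves all coproducts.

Conversely, suppose that $G$ is compact. A direct system of modules $(M_\lambda)$ with limit zero yields the standard exact sequence
$$\coprod_{\lambda\le\mu\le\nu}M_\lambda\longrightarrow\coprod_{\lambda\le\mu}M_\lambda\stackrel{p}{\longrightarrow}\coprod_\lambda M_\lambda\longrightarrow 0 .$$
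If all $M_\lambda$ are in $\T$, so is $\Ker(p)$. Then $p[0]$ is an epimorphism in $\Ht$, whence $\varinjlim\Hom_{\Ht}(G,M_\lambda[0])=0$. If all $M_\lambda$ are in $\F$, so is $\Ker(p)$, and likewise $\varinjlim\Hom_{\Ht}(G,M_\lambda[1])=0$.

Apply this to the quotients $V/V_\lambda$ by finitely generated submodules. Some projection $V\to V/V_\lambda$ is zero, so $V$ is finitely generated and we may choose $P$ finitely generated. Next apply it to $F_\lambda=(C/C_\lambda)/t(C/C_\lambda)$, where $C_\lambda$ runs over the finitely generated submodules of $C$. Some projection $C\to F_\lambda$ factors through $P$, so this $F_\lambda$ is finitely generated. After enlarging $C_\lambda$, we therefore have $C/C_\lambda\in\T$. By (P1), $C/C_\lambda$ is then a quotient of $P$. Hence $C$ is finitely generated.
\end{proof}

\begin{defi}
A \emph{system} $(d,\Sigma)$ consists of a morphism $d:Q\to P$ of finitely generated projective modules and a nonempty set $\Sigma\subseteq\End_R(Q)$, closed under composition, such that $dz=d$ for all $z\in\Sigma$. We always put $V=\Coker(d)$ and $K=\Ker(d)$, so that $\Y(d)=\Ker\Hom_R(V,?)$. The class $\X(d,\Sigma)$ consists of the modules $M$ such that
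\begin{center}
for each $f:Q\to M$ there is $z\in\Sigma$ such that $fz$ factors through $d$.
\end{center}
We call $(d,\Sigma)$ an \emph{HKM system} when:
\begin{enumerate}
\item[(H1)] $V\in\X(d,\Sigma)$;
\item[(H2)] $\X(d,\Sigma)\cap\Y(d)=0$;
\item[(H3)] $\Img(z-zz')\subseteq\tr_V(K)$ for all $z,z'\in\Sigma$.
\end{enumerate}
\end{defi}

For $\Sigma=\{1_Q\}$ we have $\X(d,\Sigma)=\X(d)$ and (H3) is void, while (H1) and (H2) are the conditions of \cite[Theorem 2.10]{HKM}.

\begin{lemma}\label{lem.class}
For any system, $\X(d,\Sigma)$ is a torsion class on which $\Ext^1_R(V,?)$ vanishes. If (H1) and (H2) hold, then $\X(d,\Sigma)=\Gen(V)$ and $(\X(d,\Sigma),\Y(d))$ is a torsion pair.
\end{lemma}
\begin{proof}
Put $\X=\X(d,\Sigma)$. It is closed under quotients because $Q$ is projective. Let $M'\subseteq M$ with $M',M/M'\in\X$, and let $f:Q\to M$. There are $z\in\Sigma$ and $s:P\to M$ such that $fz-sd$ has image in $M'$. Then there is $z'\in\Sigma$ such that $(fz-sd)z'=fzz'-sd$ factors through $d$. So $M\in\X$. Since $Q$ is finitely generated, $\X$ is also closed under coproducts.

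If $M\in\X$ and $g:\Img(d)\to M$, then $gd=gdz$ for all $z\in\Sigma$, so $g$ extends to $P$. Thus $\Ext^1_R(V,M)=0$. Under (H1), the functor $\Ext^1_R(V,?)$ therefore vanishes on $\Gen(V)$, so that $(\Gen(V),\Y(d))$ is a torsion pair. Under (H2), we also get $M/\tr_V(M)=0$ for each $M\in\X$.
\end{proof}

Say that a system is \emph{adapted to} $\bt$ when
$$V\in\T\subseteq\X(d,\Sigma)\quad\text{and}\quad \Img(z-zz')\subseteq t(K)\ \text{ for all }z,z'\in\Sigma .$$
In that case $\F\subseteq\Y(d)$ too.

\begin{prop}\label{prop.adapted}
For each compact projective object $G$ of $\Ht$, there is a system $(d,\Sigma)$ adapted to $\bt$ such that
\begin{equation}\label{eq.match}
V\cong H^0(G)\quad\text{and}\quad\X(d,\Sigma)\cap\F=\{F\in\F:\Hom_{\Ht}(G,F[1])=0\}.
\end{equation}
Conversely, each system adapted to $\bt$ satisfies (\ref{eq.match}) for some compact projective object $G$ of $\Ht$.
\end{prop}
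\begin{proof}
In both directions we will have $G=(\partial:C\to P)$ and $d=\partial\pi$, where $\pi:Q\to C$ is an epimorphism, with kernel $N$, such that
\begin{equation}\label{eq.pi}
\pi z=\pi\quad\text{and}\quad z(N)\subseteq t(K)\qquad\text{for all }z\in\Sigma .
\end{equation}
This implies (\ref{eq.match}). Indeed, let $F\in\F$. If $F\in\X(d,\Sigma)$ and $g:C\to F$, then $g\pi=g\pi z$ factors through $d$, so $g$ factors through $\partial$. If instead $\Hom_R(\partial,F)$ is onto and $f:Q\to F$, then $fz$ vanishes on $N$, so it factors through $\pi$ and hence through $d$.

Let first $G$ be given, with $C$ and $P$ finitely generated (lemma \ref{lem.projective}). Choose an epimorphism $\pi:Q\to C$ with $Q$ finitely generated projective, and put
$$d=\partial\pi,\qquad\Sigma=\{z\in\End_R(Q):\ \pi z=\pi,\ z(N)\subseteq t(N)\}.$$
This set is closed under composition and satisfies (\ref{eq.pi}). By (P2), the projection $N\to N/t(N)$ extends to $Q$, and the extension lifts to a map $u_0:Q\to N$. Then $z_0=1-u_0\in\Sigma$, so $\Sigma\neq\emptyset$. For $z,z'\in\Sigma$ we have $\Img(1-z')\subseteq N$, whence $\Img(z-zz')\subseteq t(K)$.

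It remains to see that $\T\subseteq\X(d,\Sigma)$. Let $f:Q\to T$ with $T\in\T$. By (P1), the induced map $C\to T/f(N)$ factors through $\partial$. So there is $s:P\to T$ with $\Img(f-sd)\subseteq f(N)$. Since $Q$ is projective, $f-sd=fu$ for some $u:Q\to N$. The map $1-u$ preserves $N$, and hence $t(N)$. Therefore $z=(1-u)z_0$ is in $\Sigma$, and $fz=sdz_0=sd$.

Let now an adapted system be given, and fix $z_0\in\Sigma$. It induces an idempotent endomorphism of $Q/t(K)$, whose kernel is $N/t(K)$ for
$$N=z_0^{-1}(t(K))=t(K)+\Img(1-z_0)\subseteq K.$$
The first description of $N$ gives $\Img(1-z)\subseteq N$, and the second gives $z(N)\subseteq t(K)$, for all $z\in\Sigma$. So the projection $\pi:Q\to C:=Q/N$ satisfies (\ref{eq.pi}), and $d=\partial\pi$ for a unique $\partial$. The complex $G=(\partial:C\to P)$ is a direct summand of $Q/t(K)\to P$, which lies in $\Ht$. For $F\in\F$, the group $\Ext^1_R(Q/t(K),F)$ is a quotient of $\Hom_R(t(K),F)=0$, which gives (P2). For $g:C\to T$ with $T\in\T$, the map $g\pi=g\pi z$ factors through $d$, which gives (P1). By lemma \ref{lem.projective}, $G$ is compact and projective.
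\end{proof}

\begin{teor}\label{teor.general}
Let $R$ be any ring and let $\bt$ be a torsion pair in $R\Mod$. The following assertions are equivalent:
\begin{enumerate}
\item $\Ht$ is a module category;
\item $\bt=(\X(d,\Sigma),\Y(d))$ for some HKM system $(d,\Sigma)$.
\end{enumerate}
\end{teor}
\begin{proof}
Let $G$ and $(d,\Sigma)$ be related as in proposition \ref{prop.adapted}. By (\ref{eq.match}), $G$ is a generator if, and only if, $\T\cap\Y(d)=0=\X(d,\Sigma)\cap\F$. The class $\X(d,\Sigma)\supseteq\T$ is closed under quotients and $\Y(d)\supseteq\F$ is closed under submodules. So these equalities say that $\bt=(\X(d,\Sigma),\Y(d))$. Finally, by lemma \ref{lem.class}, a system with $\bt=(\X(d,\Sigma),\Y(d))$ is adapted to $\bt$ if, and only if, it is an HKM system, since in both cases $t(K)=\tr_V(K)$.
\end{proof}

\section{When finitely generated flat modules are projective}

Let $(d,\Sigma)$ be adapted to $\bt$. Call $z\in\Sigma$ \emph{universal} if $fz$ factors through $d$ for every $T\in\T$ and every $f:Q\to T$. A universal element allows us to discard $\Sigma$, while its absence produces a flat module which is not projective.

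\begin{lemma}\label{lem.universal}
If $\Sigma$ has a universal element, then $d$ has a restriction $d_0$ to a direct summand of $Q$ such that $\Coker(d_0)=V$ and $\X(d_0)=\X(d,\Sigma)$.
\end{lemma}
\begin{proof}
Let $z$ be universal and put $n=z-z^2$. Since $n$ has image in $t(K)\in\T$, we have $nz=sd$ for some $s:P\to Q$. Hence $n^2=nz(1-z)=sd(1-z)=0$. The endomorphism $e=3z^2-2z^3$ satisfies
$$e(1-e)=n^2(3-2z)(1+2z)=0,\qquad de=d,\qquad e-z=n(2z-1).$$
Let $d_0$ be the restriction of $d$ to $\Img(e)$. Then $\Coker(d_0)=V$. Moreover, $M\in\X(d_0)$ if, and only if, $fe$ factors through $d$ for all $f:Q\to M$.

As $fe=\bigl(f(3z-2z^2)\bigr)z$, we get $\T\subseteq\X(d_0)$. If $F\in\F$ and $f:Q\to F$, then $f$ vanishes on $t(K)$, so $fe=fz=fzz'$ for all $z'\in\Sigma$. It follows that $F\in\X(d_0)$ if, and only if, $F\in\X(d,\Sigma)$. Two torsion classes which contain $\T$ and have the same intersection with $\F$ are equal.
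\end{proof}

The direct limit below is of the type introduced by Bass \cite{B} and used for S-rings in \cite{PR}. The point is to choose its maps so that it is finitely generated.

\begin{lemma}\label{lem.flat}
If $\Sigma$ has no universal element, then there is a finitely generated flat right $R$-module $L$ which is not projective and such that $L/Lt(R)$ is projective over $R/t(R)$.
\end{lemma}
\begin{proof}
We construct $w_1,w_2,\dots\in\Sigma$, writing $z_i=w_1\cdots w_i$. Take any $w_1$. Once $z_i$ is given, choose $T_i\in\T$ and $f_i:Q\to T_i$ such that
\begin{equation}\label{eq.bad}
f_iz_i\ \text{ does not factor through }d.
\end{equation}
Consider the map $(z_i-z_i^2,\ f_iz_i^2):Q\to t(K)\oplus T_i$. Its codomain is in $\T$, so its composition with some $y_i\in\Sigma$ factors through $d$. Put $w_{i+1}=z_iy_i$, so that $z_{i+1}=z_i^2y_i$. Then there are $s_i:P\to Q$ and $r_i:P\to T_i$ with
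\begin{equation}\label{eq.good}
(1-z_i)w_{i+1}=s_id,\qquad f_iz_{i+1}=r_id .
\end{equation}
Define the flat right module
$$L=\varinjlim\bigl(Q^*\stackrel{w_1^*}{\longrightarrow}Q^*\stackrel{w_2^*}{\longrightarrow}Q^*\longrightarrow\cdots\bigr).$$
Its structure maps $\iota_i:Q^*\to L$, for $i\ge0$, satisfy $\iota_i(\lambda)=\iota_{i+1}(\lambda w_{i+1})$. In particular, $\iota_0(\lambda)=\iota_i(\lambda z_i)$ for $i\geq1$.

\emph{Step 1: $L$ is finitely generated.} For $\lambda\in Q^*$ and $i\geq 1$, we use (\ref{eq.good}) and $d=dz_{i+1}$ to get
$$\iota_i(\lambda)-\iota_0(\lambda)=\iota_{i+1}\bigl(\lambda(1-z_i)w_{i+1}\bigr)=\iota_{i+1}(\lambda s_id)=\iota_0(\lambda s_id).$$
Hence $\iota_0$ is onto.

\emph{Step 2: $L$ is not projective.} Otherwise the ascending union $\Ker(\iota_0)=\bigcup_i\Ker(z_i^*)$ is finitely generated, so it equals $\Ker(z_k^*)$ for some $k$. Then there is $\theta:L\to Q^*$ with
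$$z_k^*=\theta\iota_0=\theta\iota_{k+1}z_{k+1}^* .$$
Write $\theta\iota_{k+1}=v^*$, with $v\in\End_R(Q)$. We obtain $z_k=z_{k+1}v$, and composing with $d$ gives $d=dv$. Therefore $f_kz_k=f_kz_{k+1}v=r_kdv=r_kd$, contrary to (\ref{eq.bad}).

\emph{Step 3: $L/Lt(R)$ is projective over $R/t(R)$.} Let bars denote reduction modulo $t(R)$. Since $t(K)\subseteq t(Q)=t(R)Q$, we have $\bar z\bar z'=\bar z$ for all $z,z'\in\Sigma$. So $\bar w_1$ is idempotent and $\bar z_i=\bar w_1$ for all $i$. Reduction commutes with direct limits. Hence the epimorphism $\bar\iota_0$ has kernel $\bigcup_i\Ker(\bar z_i^*)=\Ker(\bar w_1^*)$, which is a direct summand.
\end{proof}

The equivalence in the next theorem also follows from \cite{NSZ}; what we add is the final assertion. For $t(R)=0$ it gives back the result of \cite{MT} on faithful pairs.

\begin{teor}\label{teor.obstruction}
Let $R$ be any ring and suppose that $\Ht$ is a module category. Then $\bt$ is HKM if, and only if, $\T$ is closed under products. If this is not the case, there is a finitely generated flat right module $L$ which is not projective and such that $L/Lt(R)$ is projective over $R/t(R)$.
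\end{teor}
\begin{proof}
Every class $\X(d)$ is closed under products. Suppose that $\bt$ is not HKM, and take an HKM system $(d,\Sigma)$ for $\bt$. By lemma \ref{lem.universal}, $\Sigma$ has no universal element, so lemma \ref{lem.flat} provides $L$. For each $z\in\Sigma$ choose $T_z\in\T$ and $f_z:Q\to T_z$ such that $f_zz$ does not factor through $d$. The map $(f_z):Q\to\prod_zT_z$ shows that $\prod_zT_z\notin\X(d,\Sigma)=\T$.
\end{proof}

We come to the central result.

\begin{teor}\label{teor.S}
Let $R$ be a right S-ring, for instance a subring of a left noetherian, right noetherian or semiperfect ring. The following assertions are equivalent for a torsion pair $\bt$ in $R\Mod$:
\begin{enumerate}
\item $\Ht$ is a module category;
\item $\Ht$ has a set of compact projective generators, i.e.\ it is the category of modules over a small preadditive category;
\item $\bt$ is an HKM torsion pair.
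\end{enumerate}
\end{teor}
\begin{proof}
$3)\Longrightarrow1)$ is due to \cite{HKM} and is contained in theorem \ref{teor.general}, while $1)\Longrightarrow2)$ is clear.

$2)\Longrightarrow3)$ Let $(G_j)$ be a family of compact projective generators. Proposition \ref{prop.adapted} gives an adapted system for each $G_j$, which has a universal element by lemma \ref{lem.flat}. Lemma \ref{lem.universal} then yields morphisms $d_j$ of finitely generated projective modules such that $\Coker(d_j)\cong H^0(G_j)$, $\T\subseteq\X(d_j)$ and
$$\X(d_j)\cap\F=\{F\in\F:\Hom_{\Ht}(G_j,F[1])=0\}.$$
Suppose that a module $M$ lies in $\X(d_j)\cap\Y(d_j)$ for all $j$. Then $\Hom_{\Ht}(G_j,t(M)[0])=0$ for all $j$, so $M\in\F$. Next $\Hom_{\Ht}(G_j,M[1])=0$ for all $j$, so $M=0$.

View $d_j$ as a complex $P_j^\bullet$ in degrees $-1,0$. For $Z\in\D(R)$ and $i\in\mathbb Z$ there is an exact sequence
$$0\to\Coker\Hom_R(d_j,H^{i-1}Z)\to\Hom_{\D(R)}(P_j^\bullet,Z[i])\to\Ker\Hom_R(d_j,H^iZ)\to0 .$$
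If the middle term vanishes for all $i$ and $j$, the previous paragraph gives $Z=0$. So the $P_j^\bullet$ are compact generators of $\D(R)$. The thick subcategory generated by a set of compact generators contains every compact object \cite[Theorem 2.1]{N}. Hence $R$ lies in the thick subcategory generated by finitely many $P_j^\bullet$.

Let $d$ be the direct sum of the corresponding $d_j$. Then $\X(d)\cap\Y(d)=0$, $\T\subseteq\X(d)$ and $\F\subseteq\Y(d)$. For $M\in\X(d)$ we get $M/t(M)=0$, and for $M\in\Y(d)$ we get $t(M)=0$. Thus $\bt=(\X(d),\Y(d))$.
\end{proof}

The hypothesis on $R$ is forced in the following sense. The torsion pairs used in the proof are of the kind studied in \cite[Proposition 5.7]{PS}.

\begin{teor}\label{teor.optimal}
The following assertions are equivalent for a ring $R$:
\begin{enumerate}
\item $R$ is a right S-ring;
\item for each $n$ and each subring $S$ of $M_n(R)$, every torsion pair in $S\Mod$ whose heart is a module category is HKM;
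\item assertion 2 holds for hereditary torsion pairs.
\end{enumerate}
\end{teor}
\begin{proof}
$1)\Longrightarrow2)$ follows from lemma \ref{lem.Srings} and theorem \ref{teor.S}, and $2)\Longrightarrow3)$ is clear.

$3)\Longrightarrow1)$ Suppose that the right module $R^m/N_0$ is flat and not projective. Put $\Gamma=M_m(R)$ and consider its right ideal $N=\{x\in\Gamma:xR^m\subseteq N_0\}$. By Villamayor's criterion, each finite subset of $N$ is fixed under left multiplication by some $u\in N$. No single $u\in N$ fixes all of $N$, since it would be a retraction $R^m\to N_0$. Consider the subring $S$ of $M_{2m}(R)$, the idempotent $e$ and the ideal $I$ given by
\begin{equation}\label{eq.ring}
S=\begin{pmatrix}\Gamma&\Gamma\\ N&\mathbb Z1+N\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad I=SeS=\begin{pmatrix}\Gamma&\Gamma\\N&N\end{pmatrix}.
\end{equation}
Each finite subset of $I$ is fixed on the left by some $\mathrm{diag}(1,u)\in I$. Therefore
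$$\T:=\Gen(Se)=\{M:IM=M\}=\{M:\ x\in Ix\text{ for all }x\in M\},$$
and this class is closed under submodules.

Let $d:S\to Se$ be the zero map and let $\Sigma$ consist of the right multiplications by the elements of $1+I$. Then $V=Se$, $\X(d,\Sigma)=\T$, $\Y(d)=\{M:IM=0\}$ and $\tr_V(K)=I$. So $(d,\Sigma)$ is an HKM system, and the hereditary pair $(\T,\Y(d))$ has a module heart.

If this pair were HKM, then $\prod_{x\in I}I$ would be in $\T$. Its element $(x)_{x\in I}$ would be fixed by some element of $I$, whose lower right entry would fix all of $N$. This is a contradiction.
\end{proof}

One cannot omit the subrings in this theorem. Many commutative rings are not S-rings, and yet we have:

\begin{cor}\label{cor.finite}
If $R$ is finitely generated as a module over its center, then $\Ht$ is a module category if, and only if, $\bt$ is HKM.
\end{cor}
\begin{proof}
We use a standard argument (cf.\ \cite{CM}). If $\Ht$ is a module category, then $\T=\Gen(V)$, where $V$ is generated over the center by finitely many elements $v_j$. Each element of a module $T\in\T$ has the form $\sum_jg_j(v_j)$, with $g_j\in\Hom_R(V,T)$. This property passes to products, so $\T$ is closed under products and theorem \ref{teor.obstruction} applies.
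\end{proof}

\section{The hereditary case}

Recall that the hereditary torsion classes closed under products are the classes $\{M:\ba M=0\}$, for $\ba$ an idempotent ideal. We say that \emph{projectives lift modulo} $\ba$ if each finitely generated projective $R/\ba$-module is isomorphic to $P/\ba P$, for a finitely generated projective $R$-module $P$. Under this hypothesis, the next result simplifies the criterion of \cite[Theorem 7.1]{PS}. A related statement for large silting modules is \cite[Theorem B]{ABP}.

\begin{teor}\label{teor.hereditary}
Let $\bt$ be hereditary, and suppose that $R$ is a right S-ring or that $\T$ is closed under products. Consider the following assertions:
\begin{enumerate}
\item $\T=\Ker\Hom_R(W,?)$, for a finitely generated projective module $W$ whose trace in $R$ is finitely generated on the left;
\item $\bt$ is HKM;
\item $\Ht$ is a module category.
\end{enumerate}
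Then $1)\Longrightarrow2)\Longleftrightarrow3)$. If assertion 3 holds, then $\T=\{M:\ba M=0\}$ for an idempotent ideal $\ba$ which is finitely generated on the left. If moreover projectives lift modulo $\ba$, then assertion 1 holds.
\end{teor}
\begin{proof}
$1)\Longrightarrow2)$ is \cite[Corollary 7.2]{PS}: take $d=(p\ \ 0):W^n\oplus W\to R$, where $\Img(p)=\tr_W(R)$.

$2)\Longleftrightarrow3)$ follows from theorems \ref{teor.obstruction} and \ref{teor.S}.

Let now $\bt=(\X(d),\Y(d))$, with $d:Q\to P$. Then $\T$ is closed under products, so $\T=R/\ba\Mod$ for an idempotent ideal $\ba$. By lemma \ref{lem.class}, $V$ is a projective generator of this category. So $R/\ba$ is a direct summand of some $V^n$. It is thus finitely presented over $R$, and $\ba$ is finitely generated on the left.

Suppose that $V\cong P_1/\ba P_1$, with $P_1$ finitely generated projective. Lift $P_1\to V$ to a map $P_1\to P$ and let $d_1:W\to P_1$ be the pullback of $d$. The exact sequence $0\to W\to Q\oplus P_1\to P\to0$ shows that $W$ is finitely generated projective. The complexes $d_1$ and $d$ are quasi-isomorphic, so $\X(d_1)=\T$. Also $\Img(d_1)=\ba P_1$.

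The projection $W\to W/\ba W$ factors as $sd_1$, and $s$ vanishes on $\ba P_1$. Hence $W=\ba W$, so that $\T\subseteq\Ker\Hom_R(W,?)\subseteq\X(d_1)=\T$. The ideals $\tr_W(R)$ and $\ba$ then annihilate the same modules, so they coincide.
\end{proof}

\begin{cor}\label{cor.semiperfect}
Let $R$ be semiperfect and let $\bt$ be hereditary. Then $\Ht$ is a module category if, and only if, there is an idempotent $e\in R$ such that $\T=\{M:eM=0\}$ and $ReR$ is finitely generated on the left.
\end{cor}
\begin{proof}
The ring $R$ is a right S-ring, and projective covers show that projectives lift modulo every ideal. Each finitely generated projective module has the same indecomposable summands as some $Re$. Now apply theorem \ref{teor.hereditary}.
\end{proof}

\section{Some examples}

We first show that two natural classes of rings cannot be added to theorem \ref{teor.S}.

\begin{exem}
There are hereditary torsion pairs which have a module heart and are not HKM, both over a PI ring and over a semilocal ring.
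\end{exem}
\begin{proof}
Let $\Gamma$ be the ring of continuous real functions on $[0,1]$ and let $N$ be the ideal of those vanishing near $0$. Then $\Gamma/N$ is flat and not projective, and the ring $S\subseteq M_2(\Gamma)$ of (\ref{eq.ring}) is PI.

Gerasimov and Sakhaev \cite{GS} (see also \cite{DPP}) constructed an algebra $R$ over a field $k$, with $R/J(R)\cong k\times k$, which has a finitely generated flat module that is not projective. Replacing $R$ by $R^{op}$ if necessary, it is a right module. Form $S$ as in (\ref{eq.ring}), with $k1$ in place of $\mathbb Z1$; this does not affect the proof of theorem \ref{teor.optimal}. The ideal $J'=I\cap J(M_2(\Gamma))$ has finite codimension in $S$. Since $I$ is a right ideal of $M_2(\Gamma)$, we have $(1-x)^{-1}=1+x(1-x)^{-1}\in S$ for each $x\in J'$. So $J'\subseteq J(S)$ and $S$ is semilocal.
\end{proof}

The t-structures of torsion pairs are those whose aisle $\U$ satisfies $\D^{\le-1}(R)\subseteq\U\subseteq\D^{\le0}(R)$. Theorem \ref{teor.S} fails as soon as this interval is widened.

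\begin{exem}
Let $R=k\langle x,y\rangle/(yx-xy-1)$, where $k$ is a field of characteristic zero. Over this noetherian domain there is an aisle $\U$, with $\D^{\le-2}(R)\subseteq\U\subseteq\D^{\le0}(R)$, whose heart is a module category and which is not the aisle of any silting complex.
\end{exem}
\begin{proof}
Let $\T$ be the hereditary torsion class of modules on which $x$ acts locally nilpotently, and put $V=R/Rx$. By Kashiwara's theorem (see \cite{Co}), $\T$ consists of the coproducts of copies of $V$ and is equivalent to $k\Mod$. Thus
$$\U=\{M\in\D^{\le0}(R):H^0(M),H^{-1}(M)\in\T\}$$
is the smallest class containing $V[0]$ and $R[2]$ which is closed under coproducts, extensions and positive shifts. Such a class is an aisle \cite{AJS}.

Its heart consists of the $M\in\U$ which receive no nonzero map from $V[i]$ or $R[2+i]$, for $i\geq1$. Since $R$ is hereditary, each complex is the direct sum of its shifted homologies. Also $\Hom_R(V,N)$ and $\Ext^1_R(V,N)$ are the kernel and cokernel of $x$ on $N$. So the objects of the heart are the sums $T[0]\oplus N[2]$, where $T\in\T$ and $x$ is bijective on $N$. There are no nonzero morphisms between the two kinds of summands. Hence the heart is equivalent to $(k\times R[x^{-1}])\Mod$.

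The aisle of a silting complex is closed under products, whereas $V^{\mathbb N}\notin\T$.
\end{proof}

Our last example shows that the lifting hypothesis is needed in theorem \ref{teor.hereditary}. It is therefore also needed in \cite[Theorem 7.1 and Corollary 7.7]{PS}, whose conclusions, for a faithful pair, make $\ba$ the trace of a finitely generated projective module. Excluding idempotents by comparing ranks at the two ends of an interval is a device from the theory of $C^*$-algebras (see \cite{Ra}).

\begin{exem}
There is a faithful HKM torsion pair with $\T=\{M:\ba M=0\}$, where $\ba$ is an idempotent ideal which is not the trace of any finitely generated projective module.
\end{exem}
\begin{proof}
Let $\Lambda$ be the complex path algebra whose modules are the diagrams $M_1\to M_0\leftarrow M_2$. Let $E_i=\Lambda e_i$ be its indecomposable projectives, with inclusions $\alpha_i:E_0\to E_i$ for $i=1,2$. Take the direct sum of five copies of $\alpha_1$, one of $\alpha_2$, the map $E_0\to0$ and the identity of $E_0^5\oplus E_2^4$. This is a map
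$$d':Q'=E_0^{12}\oplus E_2^4\longrightarrow\Lambda^5,\qquad\text{with}\quad \X(d')=\{M:M_0=0\}=\Gen(\Coker d').$$
Write $Q'=\Lambda^r\varepsilon'$ for an idempotent matrix $\varepsilon'$, so that $d'$ is right multiplication by an $r\times5$ matrix $\delta'=\varepsilon'\delta'$.

Let $\rho_0,\rho_1:\Lambda\to M_6(\mathbb C)$ be the representations with injective structure maps and dimension vectors $(\dim M_0,\dim M_1,\dim M_2)=(4,2,0)$ and $(3,0,3)$. Both $\rho_i(\varepsilon')$ have rank $48$, and both $\rho_i(\delta')$ are injective, of rank $30$. As $GL_{6r}(\mathbb C)$ is path connected, it contains a path $g$, constant near $0$ and near $1$, such that
$$g(0)=1,\qquad g(1)\rho_0(\varepsilon')g(1)^{-1}=\rho_1(\varepsilon'),\qquad g(1)\rho_0(\delta')=\rho_1(\delta').$$

Let $R$ be the ring of pairs $(l,f)$, where $l\in\Lambda$ and $f:[0,1]\to M_6(\mathbb C)$ is continuous and equal to $\rho_i(l)$ near $i$, for $i=0,1$. Let $I$ be the kernel of $R\twoheadrightarrow\Lambda$ and let $\ba$ be the preimage of $\Lambda e_0\Lambda$. The matrices $\varepsilon=(\varepsilon',g\rho_0(\varepsilon')g^{-1})$ and $\delta=(\delta',g\rho_0(\delta'))$ over $R$ define a lifting $d:R^r\varepsilon\to R^5$ of $d'$. Since $g\rho_0(\delta')$ has a continuous left inverse, we have $I^5\subseteq\Img(d)$. So $\Coker(d)=\Coker(d')$.

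Choose a nonzero complex $6\times6r$ matrix $c$ with $c\rho_0(\varepsilon')=c$ and $c\rho_0(\delta')=0$. For each continuous scalar function $h$ vanishing near $0$ and $1$, we get a row $w=hcg^{-1}$ over $I$ with $w\varepsilon=w$ and $w\delta=0$. If $M\in\X(d)$, then $\varepsilon M^r=\delta M^5$, so the entries of $w$ annihilate $M$. As $cg^{-1}$ vanishes nowhere, these entries generate the ideal $I$ when $h$ varies. Thus $IM=0$, and therefore
$$\X(d)=\X(d')=\{M:\ba M=0\}=\Gen(\Coker d).$$
By lemma \ref{lem.class}, $d$ defines an HKM torsion pair, and in particular $\ba$ is idempotent. If $(l,f)\in t(R)$, then $I(l,f)=0$, so $f=0$. Then $l=0$ because $\rho_0\oplus\rho_1$ is faithful. So the pair is faithful.

Finally, let $W=R^m\eta$, with $\eta$ an idempotent matrix, and suppose that $\ba W=W$. Then $W/IW\cong E_0^q$ for some $q$. The rank of $\eta$ is constant along $[0,1]$, and it equals $4q$ at $0$ and $3q$ at $1$. Hence $q=0$ and $W=0$. Since $\ba\neq0$, the claim follows.
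\end{proof}

\end{document}
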